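\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tp}{top}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Prescribing the $d$-torsion Brauer-Manin obstructions on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

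\begin{abstract}
The integers $d$ for which the $d$-torsion of the Brauer group obstructs the Hasse principle on a given curve form a set closed under taking multiples. We prove that, over every number field, each nonempty set of this kind with finitely many generators, all greater than $1$, arises from a locally soluble curve of index $1$. Thus an obstruction can depend on arbitrarily many primes, each to a prescribed power, with the rest of the Brauer group unable to compensate for the loss of any one of them. We also answer, over function fields, a question of Creutz, Viray and Voloch about Jacobians of positive rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective and geometrically integral curve over a global field $k$. Each subgroup $B$ of the Brauer group $\Br C$ cuts out a closed set $C(\A_k)^B$ of adelic points, which contains $C(k)$ by global reciprocity. We say that $B$ \defi{obstructs} if this set is empty. Following questions of Scharaschkin and Skorobogatov, it was conjectured by Poonen \cite{Poonen} and Stoll \cite{Stoll} that $\Br C$ obstructs whenever $C(k)=\emptyset$. This is known for nonisotrivial curves of genus at least $2$ over function fields \cite{PV,CVo}, and is open over number fields.

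By compactness the conjecture asserts that the set
\[
 \mathcal D(C)=\{d\ge 1 \;:\; C(\A_k)^{\Br C[d]}=\emptyset\}
\]
is nonempty when $C$ is pointless. This is also the set of $d$ for which $d$-descent proves that $C$ has no rational point (see \cite{Stoll} and \cite[Cor.~2.5]{CVV}), so one would like to know in advance where to look for its elements. For torsors under abelian varieties only the primes dividing the period matter, and for Kummer varieties only the prime $2$ does \cite{CVi}. Creutz, Viray and Voloch \cite{CVV} asked what can be said for curves of higher genus. They found a curve over $\Q$ for which $\mathcal D(C)$ contains infinitely many pairwise coprime integers, and another for which it is the set of even integers. For each prime $\ell$ they also gave a curve over a function field for which $\mathcal D(C)$ is nonempty and contains no power of $\ell$.

There are two obvious restrictions on $\mathcal D(C)$. It is closed under taking multiples, and it does not contain $1$ if $C$ is locally soluble. Our main result is that there are no others among nonempty sets with finitely many generators. Given any number field $k$ and any integers $c_1,\dots,c_s>1$, we construct a locally soluble curve $C/k$ with a zero-cycle of degree $1$ such that
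\[
 C(\A_k)^{\Br C[d]}=\emptyset \quad\Longleftrightarrow\quad d \text{ is divisible by one of } c_1,\dots,c_s
\]
(Theorem~\ref{thm:main}). For example, there is a curve over $\Q$ on which $d$-descent succeeds exactly when $360\mid d$. It has a Brauer-Manin obstruction, but no $\ell$-primary obstruction for any prime $\ell$. More generally, any finite set of primes can be made indispensable (Corollary~\ref{cor:primes}). A pointless curve for which infinitely many primes are indispensable would be precisely a counterexample to the conjecture. We do not decide the conjecture, and Remark~\ref{rem:limit} explains why our method cannot disprove it.

The closest realization theorems that we know concern rationally connected varieties. Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt \cite{BPP} prescribe the Brauer-Manin pairing on conic bundles, and Liang and Liu \cite{LL} prescribe which subgroups obstruct, over fields with enough roots of unity. In that setting the Brauer group is finite modulo constants. For a curve of positive genus it has infinitely many elements of each order greater than $1$, and the difficulty is to show that none of them produces an unwanted obstruction. The tool for this comes from \cite[Section~4.1]{CVV}: an adelic point supported on a torsion packet survives the classes of order prime to that of the packet. We add two things. We place many packets with unrelated orders on one curve, and we make the differences of their points divisible by a prescribed integer over their fields of definition. The genus of the resulting curve is large and depends on the $c_i$.

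When the Jacobian $J$ has rank $0$ and finite Tate-Shafarevich group, it is shown in \cite{CVV} that any obstruction on a curve of index $1$ is $d$-primary for $d=p\cdot\#J(\F_v)$, where $v$ is any good place and $p$ is its residue characteristic. The authors ask whether the rank hypothesis is needed. We show that over function fields it is (Theorem~\ref{thm:rank}). The last section relates our curves to Poonen's heuristic.

\subsection*{Notation}
Curves over $k$ are smooth, projective and geometrically integral, unless they are given as subsets of a plane. A finite place $v$ is identified with its normalized valuation and has residue field $\F_v$. For a supernatural number $d$ we write $\Br C[d]$ for the union of the groups $\Br C[n]$ over the integers $n\mid d$. This includes the $d$-primary subgroup $\Br C[d^\infty]$ and the prime-to-$d$ subgroup $\Br C[d^\perp]$. Except in Section~\ref{sec:rank}, $k$ is from now on a number field. Results of \cite{CVV} are numbered as in the arXiv version.

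\section{Preliminaries}

\subsection{Relating the Brauer-Manin obstruction to divisibility and to Kummer classes}
The following two lemmas are standard.

\begin{Lemma}\label{lem:div}
Let $n$ and $t$ be coprime positive integers, let $P$ be a divisor on $C$ and let $(P_v)\in C(\A_k)$. If the class of $tP_v-P$ lies in $n\Pic C_{k_v}$ for every $v$, then $(P_v)\in C(\A_k)^{\Br C[n]}$.
\end{Lemma}

\begin{proof}
Evaluation of $\mathcal A\in\Br C[n]$ on zero-cycles factors through $\Pic C_{k_v}/n$. Hence $t\sum_v\inv_v\mathcal A(P_v)=\sum_v\inv_v\mathcal A(P)=0$, and $t$ is invertible modulo $n$.
\end{proof}

\begin{Lemma}\label{lem:kummer}
Let $A$ be a function on $C$ whose divisor is divisible by $q$. Evaluation of $A$ extends to a locally constant map $C(k_v)\to k_v^\times/k_v^{\times q}$. If $(P_v)\in C(\A_k)^{\Br C[q]}$, then some $\delta\in k^\times$ represents the image of $P_v$ for every $v$.
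\end{Lemma}

\begin{proof}
The map is evaluation of the $\mu_q$-torsor over $C$ defined by $A$. The cup product of this torsor with an element of $\HH^1(k,\Z/q)$ gives a class in $\Br C[q]$. So the family of images of the $P_v$ is orthogonal to $\HH^1(k,\Z/q)$. By the Poitou-Tate sequence \cite[I.4.10]{Milne} it comes from $\HH^1(k,\mu_q)$.
\end{proof}

\subsection{A finite scheme with points everywhere locally}

\begin{Lemma}\label{lem:data}
Let $M$ be a positive even integer. There are monic polynomials $f,a\in k[u]$ with $fa$ separable, a finite place $v_0$ and a set $T$ of finite places with the following properties.
\begin{enumerate}
\item The polynomial $f$ is integral at $v_0$, has a root in every completion of $k$, and has irreducible factors of degrees $2$ and $3$.
\item The degree of $a$ is divisible by $M$, and $a$ has no root in $k_v$ for $v\in T\cup\{v_0\}$.
\item Let $\theta\in k_v$ be a root of $f$. Then $a(\theta)\in k_v^{\times M}$ if $v\in T$, and $v(a(\theta))\equiv1\bmod M$ if $v=v_0$.
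\item If $q\mid M$ and $\delta\in k^\times$ has $q\nmid v_0(\delta)$, then $\delta\notin k_v^{\times q}$ for infinitely many $v\in T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take an $S_3$-extension $K_0/k$ linearly disjoint from $k(\mu_M)$, with quadratic subfield $k_2$ and a cubic subfield $k_3$. Choose places $v_0,v_1\nmid M$, unramified in $K_0$, whose Frobenius elements have orders $3$ and $2$ respectively, with $v_1$ split in $k(\mu_M)$. Let $k'/k$ be a quadratic extension inert at $v_0,v_1$ and split at the places ramified in $K_0$. A cyclic subgroup of $S_3$ lies in $A_3$ or fixes a letter, so each $k_v$ contains one of $k_2,k_3,k'$. Only $k_2$ embeds in $k_{v_0}$, and $k_2$ does not embed in $k_{v_1}$.

Let $a_0\in k_{v_0}[u]$ be a product of two cubics and $3M-3$ quadratics, all distinct, monic and irreducible, and all defining unramified extensions. We may choose them so that their roots have positive valuation and $v_0(a_0(0))\equiv 1\bmod M$. Let $f_0$ be the minimal polynomial of a generator of $k_2$ whose two images $\theta\in k_{v_0}$ are integral and so small that $v_0(a_0(\theta))=v_0(a_0(0))$. Let $f_1$ be the product of the minimal polynomials of generators of $k_3$ and $k'$ which are units above $v_0$. Put $f=f_0f_1$. As $a_0\equiv u^{6M}\bmod v_0$, it is an $M$-th power modulo $f_1$.

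Next let $a_1\in k_{v_1}[u]$ be a product of $3M$ distinct monic quadratics, all very close to one irreducible quadratic which is prime to $f$ and defines an unramified extension. Then $a_1$ is also an $M$-th power modulo $f_1$. Both $a_0$ and $a_1$ have the form $(b^M\bmod f_1)+f_1b'$ with $\deg b<5$ and $b'$ monic of degree $6M-5$. Applying weak approximation to $(b,b')$ gives $a\in k[u]$ which is an $M$-th power modulo $f_1$ and is close to $a_0$ and $a_1$. By Krasner's lemma $a$ has no root in $k_{v_0}$ or $k_{v_1}$, and the splitting field $K$ of $fa\cdot(u^M-1)$ is unramified at both places.

Let $T$ consist of the places unramified in $K$ with the same Frobenius class as $v_1$. Then (1)--(3) hold. In (4), $\delta$ is not a $q$-th power in $K$, since $K$ is unramified at $v_0$. The Frobenius at $v_1$ acts trivially on $\mu_q$, so one of its extensions to $K(\delta^{1/q})$ multiplies all $q$-th roots of $\delta$ by the same nontrivial root of unity. Now apply Chebotarev's theorem.
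\end{proof}

\section{$d$-torsion obstructions for a prescribed set of $d$}

This section is devoted to the following theorem.

\begin{Theorem}\label{thm:main}
Let $k$ be a number field and let $c_1,\dots,c_s>1$ be integers, with $s\ge1$. There exists a curve $C/k$ of index $1$ with $C(\A_k)\neq\emptyset$ such that, for every supernatural number $d$,
\[
 C(\A_k)^{\Br C[d]}=\emptyset\quad\Longleftrightarrow\quad c_i\mid d\ \text{ for some } i.
\]
\end{Theorem}

Such a curve is pointless and has index $1$, so its genus is at least $2$. The case $s=1$ with $c_1$ squarefree reads as follows.

\begin{Corollary}\label{cor:primes}
For every nonempty finite set $\Sigma$ of primes there is a locally soluble curve $C/k$ of index $1$ which has a $d$-primary Brauer-Manin obstruction if and only if every prime of $\Sigma$ divides $d$. In particular $C(\A_k)^{\Br}=\emptyset$, while $C(\A_k)^{\Br C[\ell^\perp]}\ne\emptyset$ for each $\ell\in\Sigma$.
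\end{Corollary}

We first restate the condition on $d$. Say that $d$ \defi{reaches} an integer $m>1$ if $d$ is divisible by one of the prime powers $q>1$ exactly dividing $m$. For each way of selecting a prime power $q_i>1$ exactly dividing each $c_i$, form the product of those elements of $\{q_1,\dots,q_s\}$ that are minimal for divisibility. Call these products $m_1,\dots,m_r$. No $c_i$ divides $d$ if and only if, for some selection, no $q_i$ divides $d$. Therefore
\begin{equation}\label{eq:reach}
 \text{some $c_i$ divides $d$}\quad\Longleftrightarrow\quad\text{$d$ reaches every $m_j$.}
\end{equation}
By repeating and reordering, assume that $r\ge2$ and that the odd $m_j$ come first. Put
\[
 n_j=m_j\Big/\prod_{\ell\mid m_j}\ell,\qquad M=2m_1\cdots m_r,
\]
and let $f,a,v_0,T$ be given by Lemma~\ref{lem:data}. The letters $\theta,\theta'$ will denote roots of $f$. All families indexed by roots of $f$ are understood to be Galois equivariant.

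The curve will contain $r$ copies of the scheme $f=0$. Differences of points of the $j$-th copy will be killed by a power of $m_j$ and divisible by $n_j$. This copy then supplies an adelic point surviving $\Br C[d]$ whenever $d$ does not reach $m_j$. In the other direction, there will be functions $A_j$ with divisor divisible by $m_j$ whose Kummer classes exclude the $j$-th copy. To exclude all other adelic points, we force the local points at finitely many places to lie near the $r$ copies. Sections~\ref{sub:aux} and~\ref{sub:eq} construct an equation, and Section~\ref{sub:packets} proves the theorem.

\subsection{Auxiliary curves in the affine plane}\label{sub:aux}
Put $w_j=M(W+j)$ for a large integer $W$. Define a matrix $\mathbf w$ by $w_{jj}=1$ and $w_{ij}=\max(w_i,w_j)$ for $i\ne j$. Then $\det\mathbf w\equiv1\bmod M$. As $W$ grows, $\mathbf w/(MW)$ tends to the invertible matrix with $0$ on the diagonal and $1$ elsewhere. So we may fix $W$ such that $\mathbf w^{-1}(1,\dots,1)^t$ has positive entries.

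\begin{Lemma}\label{lem:degrees}
There is a sequence of tuples of positive integers $(\mu_0,\dots,\mu_r)$ such that
\[
 N_j:=\mu_0+\sum_{l=1}^r w_{jl}\mu_l
\]
is a power of $m_j$ for each $j$, and along which $\mu_l\to\infty$ and $\mu_l/\mu_0\to0$ for $1\le l\le r$.
\end{Lemma}

\begin{proof}
Each $m_j$ has a power $m_j'>1$ congruent to $1$ modulo $\det\mathbf w$. Dirichlet's theorem on simultaneous approximation, applied to the numbers $1/\log m_j'$, gives a sequence of powers $N_j$ of $m_j'$ with $N_1\to\infty$ and $N_j/N_1\to1$. Choose $\mu_0\equiv1\bmod\det\mathbf w$ so that $N_1-\mu_0$ tends to infinity and is $o(N_1)$, while $N_j-N_1=o(N_1-\mu_0)$. The vector $(\mu_l)=\mathbf w^{-1}(N_j-\mu_0)_j$ is then integral and asymptotic to $(N_1-\mu_0)\mathbf w^{-1}(1,\dots,1)^t$.
\end{proof}

In $k[x,y]$ put $y_j=y-x^{w_j}$, so that each pair $(x,y_j)$ is a system of coordinates. For $P\in\kbar[x,y]$ let $\deg_jP$ be its total degree in $x,y_j$. Let $\tp_jP\in\kbar[u]$ be the corresponding leading form evaluated at $(1,u)$. We say that $P$ has \defi{type $j$} if $\tp_jP$ is monic of degree $\deg_jP$. In that case
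\begin{equation}\label{eq:type}
 \deg_iP=w_{ij}\deg_jP\quad\text{and}\quad \tp_iP=\pm1\qquad\text{for } i\ne j.
\end{equation}

Write $P|_{j,\theta}=P(x,x^{w_j}+\theta x)$ for the restriction of $P$ to the curve $y_j=\theta x$, and put
\[
 \Gamma_j=\prod_\theta(y_j-\theta x),\qquad \Gamma=\prod_j\Gamma_j,\qquad \Gamma^{j,\theta}=\Gamma/(y_j-\theta x).
\]
Fix a monic $g\in k[x]$ divisible by every $\Gamma^{j,\theta}|_{j,\theta}$. Then $x\mid g$, and the ideal $(g,\Gamma)$ has finite colength. If $\rho_{j,\theta}\in k(\theta)[x]$ are multiples of $g$, then
\begin{equation}\label{eq:lift}
 \sum_{j,\theta}\Gamma^{j,\theta}\cdot\frac{\rho_{j,\theta}}{\Gamma^{j,\theta}|_{j,\theta}}
\end{equation}
is a polynomial over $k$ with restrictions $\rho_{j,\theta}$.

\begin{Lemma}\label{lem:aux}
There are polynomials $D_{j,\theta}\in k(\theta)[x,y]$ and $A_j\in k[x,y]$ of type $j$ with the following properties, where $\Delta_j=A_j\prod_\theta D_{j,\theta}$ and $\Delta=\prod_j\Delta_j$.
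\begin{enumerate}
\item $\tp_jD_{j,\theta}=(u-\theta)^{\alpha_j}$ with $\alpha_j$ a power of $m_j$, and $D_{j,\theta}|_{j,\theta}$ has degree $\alpha_j-1$.
\item $\tp_jA_j=a^{\beta_j}$ with $\beta_j>0$ and $\beta_j\equiv n_j\bmod M$.
\item For all $i$ and $\theta'$ we have $\Delta|_{i,\theta'}\equiv1\bmod g$, and $x$ is an $n_i$-th power in the ring $k(\theta')[x]/(\Delta|_{i,\theta'})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $j$. Let $b$ be $(u-\theta)^{\alpha_j}$ or $a^{\beta_j}$, and let $F$ be $k(\theta)$ or $k$ accordingly. We take its degree $\alpha$ to be large. Note that $b$ is an $n_j$-th power in $F[u]$. Choose
\[
 P=x^\alpha b(y_j/x)-x^{\alpha-1}+P'\ \in F[x,y]
\]
with $P\equiv1\bmod(g,\Gamma)$ and with $\deg_jP'$ bounded independently of $\alpha$. We will alter $P$ by terms with $\deg_j\le\alpha-2$.

Fix $(i,\theta')$ and put $n=n_i$ and $\rho=P|_{i,\theta'}$. If $i=j$ and $b(\theta')=0$, which we call the special case, then $\rho$ has leading term $-x^{\alpha-1}$. So $-\rho/x^{n-1}$ has an $n$-th root in $F(\theta')((1/x))$. In all other cases $\rho$ has degree $\alpha w_{ij}$, a multiple of $n$. Its leading coefficient is $b(\theta')$, $1$ or $(-1)^\alpha$ according as $i=j$, $i>j$ or $i<j$. If $i<j$ and $\alpha$ is odd, then $m_j$ is odd, hence so is $n$ by our ordering. Thus $\rho$ itself has an $n$-th root in $F(\theta')((1/x))$.

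Let $c$ be a constant, to be chosen independently of $\alpha$. Take $Q\in F(\theta')[x]$ with the same $c$ leading coefficients as the $n$-th root just found, such that $Q\equiv0\bmod g$ in the special case and $Q\equiv1\bmod g$ otherwise. Put
\[
 R=1-x^{n-1}Q^n\ \text{ in the special case},\qquad R=Q^n-xg^n\ \text{ otherwise}.
\]
Then $R\equiv 1\equiv\rho\bmod g$ and $\deg(R-\rho)\le\alpha w_{ij}-c$. Modulo $R$ we have $x=(xQ)^n$ or $x=(Q/g)^n$, respectively.

We are free to replace each $Q$ by $Q+\gamma g$ with $\gamma\in F(\theta')$. A given element of $\kbar$ is a root of $R$ for only finitely many $\gamma\in\kbar$, and equivariant families of constants are Zariski dense among all families. So we may assume that, for each $(i,\theta')$, the polynomials $R$ belonging to the various pairs $(j,b)$ are pairwise coprime. The $n$-th roots of $x$ modulo these polynomials then combine to an $n$-th root modulo their product, which is defined over $k(\theta')$ by equivariance.

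It remains to change the restrictions of $P$ from $\rho$ to $R$. The quotient of $R-\rho$ by $\Gamma^{i,\theta'}|_{i,\theta'}$ is the restriction to $y_i=\theta'x$ of a polynomial with $\deg_j\le\alpha-c/w_{ij}+w_{ij}$. This is clear for $i=j$. For $i\ne j$, expand the quotient in powers of $y_j|_{i,\theta'}$, which has degree $w_{ij}$. Use these polynomials in place of the quotients in \eqref{eq:lift}. For $c$ large enough the resulting correction has $\deg_j\le\alpha-2$.
\end{proof}

\subsection{An equation with few local points}\label{sub:eq}
Choose a finite set $S$ of places, containing $v_0$ and the archimedean places, so large that
\begin{itemize}
\item $f$, $a$, $g$, $A_j$ and $\prod_\theta D_{j,\theta}$ have coefficients in the ring $\OO_S$ of $S$-integers;
\item the discriminant of $fa$ is a unit of $\OO_S$, and $\Delta$ is a unit of $\OO_S[x,y]/(g,\Gamma)$;
\item in each ring $\OO_S[\theta][x]$, the polynomial $\Gamma^{j,\theta}|_{j,\theta}$ divides $g$, and $x$ is an $n_j$-th power modulo $\Delta|_{j,\theta}$.
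\end{itemize}
Only finitely many classes in $k^\times/k^{\times q}$ have valuation divisible by $q$ outside $S$. By Lemma~\ref{lem:data}(4) there is therefore a finite set $T_0\subset T\setminus S$ such that, for all $q\mid M$ and $\delta\in k^\times$,
\begin{equation}\label{eq:test}
 q\mid v(\delta)\text{ for all }v\notin S\ \text{ and }\ \delta\in k_v^{\times q}\text{ for all }v\in T_0\quad\Longrightarrow\quad q\mid v_0(\delta).
\end{equation}
Put $V=T_0\cup\{v_0\}$ and $\OO=\OO_{S\cup T_0}$. By strong approximation $\OO$ is dense in $\prod_{v\in V}k_v$.

For $v\in V$ let $U_v$ be the open set of points $p\in k_v^2$ such that, for some $j$ and some root $\theta\in k_v$,
\[
 A_j(p)\in a(\theta)^{n_j}k_v^{\times M}\qquad\text{and}\qquad A_i(p)\in k_v^{\times M}\ \text{ for all } i\neq j.
\]
Call a sequence in $k_v^2$ \defi{asymptotic} if $|x|\to\infty$ and $y_j/x\to\theta$ for some $j$ and $\theta$. Along such a sequence $A_j/x^{\deg_jA_j}\to a(\theta)^{\beta_j}$ and $A_i/y_i^{\deg_iA_i}\to1$ for $i\ne j$. These degrees are divisible by $M$, so an asymptotic sequence eventually lies in $U_v$.

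\begin{Proposition}\label{prop:G}
There are $H\in\OO[x,y]$, an integer $\nu$ and powers $N_j>1$ of $m_j$ such that $G=1+\Delta H$ has the following properties.
\begin{enumerate}
\item $\deg_jG=N_j$ and $\tp_jH\equiv\pm1\bmod a$.
\item $G$ has multiplicity $\nu$ at the origin. Each $G|_{j,\theta}$ has degree $N_j-1$ and equals $x^\nu\varphi_{j,\theta}^{n_j}$, where $\varphi_{j,\theta}\in k(\theta)[x]$ and $\varphi_{j,\theta}(0)=1$. The plane curve $G=0$ is smooth at the points with $y_j=\theta x$ and $\varphi_{j,\theta}(x)=0$.
\item For $v\in V$, every zero of $G$ in $k_v^2$ other than the origin lies in $U_v$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mm=(x,y)$ and $Y=\Delta\Gamma$. Throughout the proof $v$ ranges over $V$.

\emph{Step 1: restrictions of the right shape.}
Choose $h>1$ such that $u^h-u$ vanishes on every $\F_v$, and $\nu\ge h+r\deg f$ with $\nu\equiv-1\bmod M$. Put
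\[
 G^*=x^\nu+\Gamma\cdot(y^h-x^{h-1}y)\,y^{\nu-h-r\deg f}.
\]
The lowest form of $G^*$ has degree $\nu$, is integral at $v$, and has no zero in $\PP^1(\F_v)$. Hence any polynomial congruent to $G^*$ modulo $\mm^{\nu+1}$ has valuation in $\nu\Z$ on a punctured neighborhood of the origin in $k_v^2$.

By the choice of $S$ there are $H^*\in\OO[x,y]$ and $\psi_{j,\theta}\in\OO[\theta][x]$ with
\[
 1+\Delta H^*\equiv G^*\bmod(g^{\nu+2},\Gamma^{\nu+1}),\qquad \psi_{j,\theta}\equiv1\bmod g^{\nu+2},\qquad x^\nu\psi_{j,\theta}^{n_j}\equiv1\bmod\Delta|_{j,\theta}.
\]
We may assume that $\psi_{j,\theta}$ has no root in $k_v$ whenever $\theta\in k_v$. To arrange this, add $\tau(g^{\nu+2}\Delta|_{j,\theta})^{e'}$ to it, with $e'$ fixed and large and $\tau\in\OO$. As $|\tau|_v\to\infty$, any root in $k_v$ of the new polynomial approaches a root $\xi$ of $g\Delta|_{j,\theta}$, which forces $v(\tau)\equiv v(\psi_{j,\theta}(\xi))\bmod e'$. There are finitely many such $\xi$, so for $e'$ large we can avoid these congruences.

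The polynomials $(x^\nu\psi_{j,\theta}^{n_j}-1)/\Delta|_{j,\theta}-H^*|_{j,\theta}$ are divisible by $g^{\nu+2}$. Formula \eqref{eq:lift} lifts them to a multiple of $g^{\nu+1}$ in $\OO[x,y]$. Adding this to $H^*$, we obtain $G_0\in1+\Delta\,\OO[x,y]$ with
\[
 G_0\equiv G^*\bmod\mm^{\nu+1},\qquad G_0|_{j,\theta}=x^\nu\psi_{j,\theta}^{n_j}.
\]

\emph{Step 2: a valuation that $G_0$ omits.}
The polynomial $\Delta_j\Gamma_j$ has type $j$, with $\tp_j(\Delta_j\Gamma_j)=a^{\beta_j}f^{\alpha_j+1}$, and $a$ has no root in $k_v$. So every unbounded sequence of zeros of $Y$ in $k_v^2$ has an asymptotic subsequence. Hence there is a compact open ball $B_v\subset k_v^2$ containing all zeros of $Y$ that are not in $U_v$.

At a zero of $Y$ the value of $G_0$ is $1$ or $x^\nu\psi_{j,\theta}(x)^{n_j}$. So on the zeros of $Y$ in $B_v\setminus\{0\}$ the function $v(G_0)$ is finite, and takes only finitely many values outside $\nu\Z$. Fix a large multiple $e$ of $\nu$ and, for each $v$, a class $\omega_v\in\Z/e$ which is not divisible by $\nu$ and contains none of these values.

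\emph{Step 3: a dominant term.}
Take $(\mu_l)$ and $(N_j)$ from Lemma~\ref{lem:degrees}, far enough along the sequence in terms of everything chosen so far. Put $b_l=\mu_l-e\deg_l(\Delta_l\Gamma_l)\ge3$ and
\[
 \Xi_0=x^{\mu_0}+\varpi,\qquad \Xi_l=(\Delta_l\Gamma_l)^e\,(y_l^{b_l}+\varpi x^{b_l}+\varpi^2),\qquad \Xi=\Xi_0\Xi_1\cdots\Xi_r.
\]
Here $\varpi\in\OO$ is chosen with each $v(\varpi)$ very negative and congruent to $1$ modulo $\mu_0b_1\cdots b_r$. In each factor of $\Xi/Y^e$ the nonzero terms have distinct valuations at every point of $k_v^2$. So $\Xi/Y^e$ has no zero in $k_v^2$, and its valuation on $B_v$ is the constant $(2r+1)v(\varpi)$. By \eqref{eq:type},
\begin{equation}\label{eq:Xi}
 \deg_j\Xi=N_j,\qquad\tp_j\Xi=\pm(a^{\beta_j}f^{\alpha_j+1})^e(u^{b_j}+\varpi).
\end{equation}

\emph{Step 4: restrictions of the right degree.}
Let $\Pi_j=g\Delta_j\prod_{l\ne0,j}\Xi_l$. It is divisible by $\Delta$ and by $\Gamma_l$ for $l\ne j$. By Lemma~\ref{lem:aux} and \eqref{eq:type}, its restriction $\Pi_j|_{j,\theta}$ has degree $\deg_j\Pi_j-1$, which is small compared with $N_j$. Since $n_j$ divides $N_j-1-\nu$, there is a large integer $b_j'$ such that, for $\epsilon\ne0$,
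\[
 \varphi_{j,\theta}=\psi_{j,\theta}+\epsilon x^{b_j'}\Pi_j|_{j,\theta}\qquad\text{satisfies}\qquad\deg(x^\nu\varphi_{j,\theta}^{n_j})=N_j-1.
\]
Take $\epsilon\in\OO$ nonzero and so small at each $v$ that $v(\varphi_{j,\theta}(x))=v(\psi_{j,\theta}(x))$ on $B_v$ whenever $\theta\in k_v$. We can write
\[
 x^\nu(\varphi_{j,\theta}^{n_j}-\psi_{j,\theta}^{n_j})=\Pi_j|_{j,\theta}\cdot\kappa_j(x,\theta),
\]
with $\kappa_j\in\OO[x,u]$ divisible by $x^{b_j'}$ and of degree $N_j-\deg_j\Pi_j$ in $x$. This determines $\kappa_j$ only modulo $f(u)$. As the discriminant of $fa$ is a unit, we may require that $\deg_u\kappa_j<\deg (fa)$ and that the leading coefficient $\lambda_j(u)$ of $\kappa_j$ in $x$ is congruent to $1$ modulo $a$. Then
\[
 \Theta_j=\Pi_j\cdot\kappa_j(x,y_j/x)
\]
is a polynomial in $\mm^{\nu+1}$, with $\deg_j\Theta_j=N_j$ and $\tp_j(\Theta_j/\Delta)=\pm\lambda_j$. Moreover,
\begin{equation}\label{eq:Theta}
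 \Theta_j\Big/\prod_{l\ne0,j}\Xi_l\ \text{ has $\deg_j$ equal to $\mu_0+\mu_j$ and degree less than $\mu_j$ in $y_j$.}
\end{equation}
It follows that $\deg_i\Theta_j<N_i$ for $i\ne j$. Now put
\[
 G_1=G_0+\sum_j\Theta_j+\gamma x^{\nu+1}Y,\qquad G=G_1+t\,\Xi,
\]
with $\gamma,t\in\OO$. Both polynomials lie in $1+\Delta\,\OO[x,y]$, are congruent to $G^*$ modulo $\mm^{\nu+1}$, and have restrictions $x^\nu\varphi_{j,\theta}^{n_j}$. Only $\Theta_j$ and $t\,\Xi$ contribute to $\tp_jG$, and $a$ divides $\tp_j(\Xi/\Delta)$. This gives (1).

At a point with $y_j=\theta x$ and $\varphi_{j,\theta}(x)=0$ we have $g\Delta\ne0$, so $\partial(x^{\nu+1}Y)/\partial y\neq0$ there. Fix $\gamma$ such that $\partial G_1/\partial y$ vanishes at none of these finitely many points. As $\Gamma^2$ divides $\Xi$, property (2) then holds for every $t$.

\emph{Step 5: the choice of $t$.}
We claim that (3) holds at $v$ if $v(t)+(2r+1)v(\varpi)\in\omega_v$ and $|t|_v$ is large enough. This suffices, by the density of $\OO$. If the claim fails, there is a sequence of such $t$ with $|t|_v\to\infty$, and of points $p\notin U_v\cup\{0\}$ with
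\[
 G_1(p)=-t\,\Xi(p).
\]
Put $X=\max(1,|x|)$. After passing to a subsequence we are in one of three cases.

Suppose that $p$ converges to $p_0\in k_v^2$. Then $Y(p_0)=0$ and $p_0\notin U_v$, so $p_0\in B_v$. If $p_0=0$, then eventually $v(G_1(p))\in\nu\Z$. If $p_0\ne0$, then eventually $v(G_1(p))=v(G_1(p_0))=v(G_0(p_0))$. Either way $G_1(p)$ is nonzero with valuation outside $\omega_v$. But on $B_v$ every nonzero value of $t\,\Xi$ has valuation in $\omega_v$, a contradiction.

Suppose that $|x|\to\infty$ and that $y_j/x$ converges for some $j$. Then $G_1/x^{N_j}$ stays bounded, so the limit is a root of $\tp_j\Xi$ in $k_v$. By \eqref{eq:Xi} it is a root of $f$. The sequence is therefore asymptotic, contrary to $p\notin U_v$.

Suppose finally that $|y_j|/X\to\infty$ for all $j$. Then $|\Xi_0|\asymp X^{\mu_0}$ and $|\Xi_l|\asymp|y_l|^{\mu_l}$ for $l\ge1$. By \eqref{eq:Theta} each $\Theta_j$ is $O(|\Xi|)$. So are $G_0$ and $x^{\nu+1}Y$, for which $\deg_1$ is less than $\mu_1$. Thus $G_1/\Xi$ is bounded, contrary to $|t|_v\to\infty$.
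\end{proof}

\subsection{Divisible torsion packets}\label{sub:packets}
Let $G$ be as in Proposition~\ref{prop:G}. Let $\PP^2_j$ be the projective plane with coordinates $(x:y_j:x_0)$, where $x_0=0$ is the line at infinity, and let a tilde denote homogenization. Thus $\widetilde G=x_0^{N_j}+\widetilde\Delta\widetilde H$.

The plane curves $\widetilde G=0$ and $\widetilde D_{j,\theta}=0$ meet only at $z_{j,\theta}=(1:\theta:0)$. Since $G|_{j,\theta}$ has degree $N_j-1$, the line $y_j=\theta x$ meets $\widetilde G=0$ with multiplicity $1$ there, so $z_{j,\theta}$ is a smooth point. By B\'ezout's theorem every component of $\widetilde G=0$ passes through this point. Hence $G$ is absolutely irreducible. Let $C$ be the smooth projective model of $G=0$, and regard $z_{j,\theta}$ as a point of $C(k(\theta))$.

\begin{Proposition}\label{prop:packets}
For each $j$ the following hold.
\begin{enumerate}
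\item There are divisors $L_j$ and $E$ on $C$, and divisors $B_{j,\theta}$ on $C_{k(\theta)}$, such that
\[
 \alpha_jN_j\,z_{j,\theta}\sim\alpha_jL_j\qquad\text{and}\qquad z_{j,\theta}+n_jB_{j,\theta}\sim L_j-E.
\]
\item The divisor of $A_j$ on $C$ is divisible by $m_j$. If $v\notin S\cup T_0$ and $p\in k_v^2$ is a zero of $G$, then $m_j\mid v(A_j(p))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $L_j$ be the pullback of a $k$-rational line in $\PP^2_j$. The form $\widetilde D_{j,\theta}$ cuts out $\alpha_jN_jz_{j,\theta}$, which gives the first relation. Let $E$ be the divisor above the origin defined by $\mm$. Its degree is the multiplicity $\nu$. Consider the divisor cut out by the line $y_j=\theta x$. Its part above the origin is at least $E$ and has degree $\nu$, so it equals $E$. Its part at infinity is $z_{j,\theta}$. By Proposition~\ref{prop:G}(2) the rest is supported at smooth points of the plane curve, with $n_j$ times the multiplicities of the roots of $\varphi_{j,\theta}$. This gives the second relation.

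(2) Write $\widetilde G=x_0^{N_j}+\widetilde A_j\widetilde F$ with $F=\Delta H/A_j\in\OO[x,y]$. Then $\tp_jF=\pm f^{\alpha_j}\tp_jH$ is a unit of $\OO[u]/(a)$. As $A_j$ has type $j$, the forms $\widetilde A_j,\widetilde F,x_0$ have no common zero in the projective plane over $\OO$. Consider a solution of $\widetilde G=0$ with $x_0\ne0$ and with coprime coordinates in a discrete valuation ring containing $\OO$. If $\widetilde A_j$ is not a unit, then $x_0$ is not a unit, so $\widetilde F$ is one. Thus $\widetilde A_j$ has valuation $0$ or $N_jv(x_0)$. Since $m_j$ divides $N_j$ and $\deg_jA_j$, it divides the valuation of $A_j=\widetilde A_j/x_0^{\deg_jA_j}$. Apply this to the local rings of $C$ and to the ring of integers of $k_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:data}(1) the curve $C$ is locally soluble and has closed points of degrees $2$ and $3$. We verify the equivalence in the form \eqref{eq:reach}.

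Suppose $d$ does not reach $m_j$. For every place $v$ choose a root $\theta\in k_v$ and put $P_v=z_{j,\theta}$. Apply Lemma~\ref{lem:div} to the two relations in Proposition~\ref{prop:packets}(1). The first shows that $(P_v)$ is orthogonal to $\Br C[m_j^\perp]$, and the second that it is orthogonal to $\Br C[n_j]$. The sum of these two groups contains $\Br C[d]$, so $C(\A_k)^{\Br C[d]}\ne\emptyset$.

Suppose $d$ reaches every $m_j$, and let $q_j>1$ be a prime power which divides $d$ and exactly divides $m_j$. Note that $q_j\nmid n_j$. Assume that $(P_v)\in C(\A_k)^{\Br C[d]}$. Lemma~\ref{lem:kummer} gives $\delta_j\in k^\times$ representing the value of $A_j$ at $P_v$ in $k_v^\times/k_v^{\times q_j}$, for all $j$ and $v$. By local constancy we may move each $P_v$, without changing these values, so that it lies above a point of $k_v^2\setminus\{0\}$. For $v\in V$ this point is in $U_v$ by Proposition~\ref{prop:G}(3).

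For $v\in T_0$ we deduce from Lemma~\ref{lem:data}(3) that $\delta_j\in k_v^{\times q_j}$ for all $j$. For $v\notin S\cup T_0$ we have $q_j\mid v(\delta_j)$ by Proposition~\ref{prop:packets}(2). So \eqref{eq:test} gives $q_j\mid v_0(\delta_j)$ for every $j$. On the other hand, the definition of $U_{v_0}$ and Lemma~\ref{lem:data}(3) give an index $j$ with $v_0(\delta_j)\equiv n_j\bmod q_j$. This contradiction shows that $C(\A_k)^{\Br C[d]}=\emptyset$.
\end{proof}

\section{One good place does not capture the obstruction in positive rank}\label{sec:rank}

In this section we show that the rank hypothesis cannot be removed from \cite[Prop.~3.2]{CVV}. This settles the function field case of the question in \cite[Remark~3.3]{CVV}. We do not know the answer over number fields.

\begin{Theorem}\label{thm:rank}
There exist a global function field $k$ of characteristic $3$, a genus $2$ curve $C/k$ of index $1$ whose Jacobian $J$ has finite Tate-Shafarevich group, and a place $v$ of good reduction, such that $C(\A_k)^{\Br}=\emptyset$ and $C(\A_k)^{\Br C[d^\infty]}\ne\emptyset$ for $d=3\cdot\#J(\F_v)$.
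\end{Theorem}

We use three facts about a curve $C$ over a finite field $\F$, embedded in its Jacobian $J$ and viewed over a function field $k/\F$. First, the Tate-Shafarevich group of $J$ is finite, by Tate and Milne (see \cite[proof of Thm.~2.14]{CVV}). Second, $C(\A_k)^{\Br}=\emptyset$ if $C(\F)=\emptyset$ and $J(k)$ is not Zariski dense in $J$ \cite[Thm.~2.14]{CVV}. Third, $C(\A_k)^{\Br C[d^\infty]}\ne\emptyset$ if some $P\in J(k)$ reduces into $C(\F_w)+J(\F_w)[d^\perp]$ at every place $w$ \cite[Prop.~2.12]{CVV}.

\begin{proof}
We take the curve $C\colon y^2=-x^6+x^2-1$ over $\F_3$ from \cite[proof of Thm.~4.2]{CVV}, and choose a different $k$. This curve has no $\F_3$-point. It is a ramified double cover of the supersingular elliptic curve $E'\colon y^2=-x^3+x-1$, and the kernel $E$ of $J\to E'$ is an ordinary elliptic curve. The two conjugate points at infinity of $C$ lie in one fiber of $J\to E'$. By Lang's theorem this fiber is $t+E$ with $t\in J(\F_3)$. So $E$ has a closed point $z$ of degree $2$ with $t+z\subset C$.

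Put $d=3\cdot\#J(\F_9)$ and $h_n=\#J(\F_{3^n})[d^\infty]$. For an eigenvalue $\lambda$ of Frobenius, the $\ell$-adic valuation of $\lambda^n-1$ exceeds that of $n$ by a bounded amount. Hence $h_n=O(n^4)$. The points of $C(\F_{3^n})$ in a given coset of $J(\F_{3^n})[d^\perp]$ are the images of the rational points of a geometrically connected \'etale cover of degree $h_n$. By the Weil bound there is $B\ge2$ such that $C(\F_{3^n})$ meets every such coset for $n>B$.

We now build a tower of Artin-Schreier covers $s^3-s=\phi$ starting from $E$. At each stage use Riemann-Roch to choose a nonconstant $\phi$ with only simple poles, all at places of degree greater than $B$. We require that $\phi$ vanish at the places above $z$, and that its value have nonzero trace to $\F_3$ at every other place of degree at most $B$. The places above $z$ split, while the degrees of those other places are tripled. After finitely many stages we have a cover $\pi\colon D\to E$ such that every place of degree at most $B$ lies above $z$, and the places above $z$ have degree $2$. As the poles are simple, the Riemann-Hurwitz and Deuring-Shafarevich formulas \cite{Subrao} show that $D$ is ordinary.

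Let $k=\F_3(D)$ and let $v$ be a place above $z$, so that $\F_v=\F_9$. Every map $D\to E'$ is constant, so $J(k)$ is not Zariski dense and $C(\A_k)^{\Br}=\emptyset$. The point $P=t+\pi\in J(k)$ reduces into $C(\F_w)$ at the places of degree at most $B$. At all other places it reduces into $C(\F_w)+J(\F_w)[d^\perp]$, by the choice of $B$. Hence $C(\A_k)^{\Br C[d^\infty]}\ne\emptyset$.
\end{proof}

\section{Consequences for Poonen's heuristic}

Let $C$ be a curve of index $1$ over a number field, embedded in its Jacobian $J$. Poonen \cite{Poonen} supports the conjecture by treating the sets $C(\F_v)$ as independent random subsets of the groups $J(\F_v)$. It was shown in \cite[Thm.~5.3]{CVV} that the same model makes a stronger prediction for each integer $d$. Namely, if $C$ is pointless, then the images of $J(k)$ and $\prod C(\F_v)$ in $\prod J(\F_v)[d^\perp]$ should be disjoint for some finite set of good places. In the notation of that paper, $C(\A_k)^{\PS[d^\perp]}$ should be empty. A counterexample over $\Q$ with $d=2$ is given there. The prediction in fact fails for every $d>1$ and over every number field, and a single curve can violate it at any finite set of primes.

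\begin{Corollary}
For every number field $k$ and every nonempty finite set $\Sigma$ of primes there is a pointless curve $C/k$ of index $1$ such that $C(\A_k)^{\PS[d^\perp]}\neq\emptyset$ whenever $d$ is divisible by a prime of $\Sigma$.
\end{Corollary}

\begin{proof}
Take the curve constructed for Corollary~\ref{cor:primes}, for which the $m_j$ are the primes of $\Sigma$, and suppose $m_j\mid d$. The points $z_{j,\theta}$ support a zero-cycle of degree $1$, with image $P\in J(k)$. By Proposition~\ref{prop:packets}(1) each $z_{j,\theta}-P$ is killed by a power of $m_j$. An adelic point made of the $z_{j,\theta}$ therefore has the same image as $P$ in every $J(\F_v)[d^\perp]$.
\end{proof}

\begin{Remark}\label{rem:limit}
By compactness, $C(\A_k)^{\Br}\ne\emptyset$ if and only if $C(\A_k)^{\Br C[\ell^\perp]}\neq\emptyset$ for infinitely many primes $\ell$. The conjecture thus says that the set of such primes is finite for every pointless curve, and Theorem~\ref{thm:main} shows that every finite set occurs. Torsion packets cannot produce an infinite set. Indeed, on a curve of genus at least $2$ in characteristic $0$ every packet is finite \cite{Raynaud}, and only finitely many packets have more than two points \cite{BP}. A finite scheme that violates the Hasse principle has more than two points, and their differences are $\ell$-primary for at most one $\ell$.
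\end{Remark}

\end{document}
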